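# Relative Thom theorems beyond the contact invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden and Raoux proved that holomorphic curves with transverse boundary minimize genus in an almost complex cobordism whose Floer map is nonzero on the contact invariant. We show that this hypothesis need only hold in finite covers, away from surfaces of arbitrarily small density. As applications, symplectic surfaces minimize genus in the symplectization of every contact structure sufficiently close to a Reebless foliation, and of every universally tight contact structure on a Seifert fibered manifold. We also prove a gluing theorem that permits Giroux torsion. This establishes two conjectures of Hedden and Raoux for classes containing manifolds that are not weakly fillable and whose contact invariant vanishes, even with twisted coefficients.

## 1. Introduction

Three-manifolds are oriented and plane fields are cooriented. Contact structures are positive unless stated otherwise. Floer groups have coefficients in $\mathbb F_2$.

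An *almost complex cobordism* is a compact connected almost complex 4-manifold $(W,J)$ with a chosen union $Y$ of boundary components. Put $P_J=TY\cap JTY$. A Weinstein cobordism is given a compatible $J$ preserving the contact structure on its convex end $Y$.

A *surface with transverse boundary* is a compact, oriented, smoothly and properly embedded $\Sigma\subset W$ whose boundary $K$ lies in $Y$ and is positively transverse to $P_J$. It is *admissible* if it has no closed components. It is *minimizing* if $\chi(\Sigma')\le\chi(\Sigma)$ for every admissible $\Sigma'$ with boundary $K$ and the same class in $H_2(W,K)$.

Let $v$ be a nowhere zero section of $P_J|_K$, and let $n$ be an outward vector field along $K$. Then $n\wedge v$ trivializes $\det_{\mathbb C}TW$ along $K$, and $v$ trivializes the normal bundle $\nu\Sigma$ along $K$. Define the *defect*
$$\delta(\Sigma)=-\chi(\Sigma)+c_1(TW|_\Sigma,\,n\wedge v)-e(\nu\Sigma,\,v).$$
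It does not depend on $n$ or $v$. In $Y\times[0,1]$, the inequality $\delta\ge0$ is the slice-Bennequin inequality $\operatorname{sl}(K,[\Sigma])\le-\chi(\Sigma)$.

### Previous results

Hedden and Raoux [HR1, Theorem 2] proved that a $J$-holomorphic curve with null-homologous transverse boundary is minimizing under the following assumptions: $P_J$ is homotopic to a contact structure $\xi$ with
$$F^*_{W,\mathfrak s_J}(c(\xi))\ne0, \tag{F}$$
and the self-linking numbers of the boundary for $P_J$ and $\xi$ agree.

We read their statement with the conventions above. They write $H_2(W,Y)$, but their proof compares classes in $H_2(W,K)$; by Lemma 1(c) this makes no difference when $c_1(\xi)$ is torsion. Some restriction on closed components is also needed, since adding trivial spheres raises $\chi$.

The inequality $\delta\ge0$ is known in Stein fillings [AM, LM], in weak fillings [MR], and under Floer nonvanishing hypotheses [Wu, HR2]. The relative symplectic Thom conjecture for strong fillings is due to Gadgil and Kulkarni [GK].

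Hedden and Raoux conjecture that every closed tight $(Y,\xi)$ has the following two properties.

- **(T)** Compact symplectic surfaces with transverse boundary in the half-symplectization are minimizing [HR1, Conjecture 7].
- **(SB)** The slice-Bennequin inequality holds in $Y\times[0,1]$ [HR2, Conjecture 1].

They prove both when $c(\xi)\neq0$. All previous cases that I know of assume a symplectic filling or a nonzero Floer or gauge-theoretic invariant.

### New results

Throughout, $\mathcal G$ denotes either one of two classes of closed connected contact 3-manifolds: the weakly fillable ones, or those with $c(\xi)\ne0$. Each class contains the Stein fillable manifolds and is closed under connected sum and Weinstein handle attachment [EH, HT].

A *model* is an almost complex cobordism $(W',J')$ to a connected contact manifold $(Y',P_{J'})$ of one of two kinds:

- a *Floer model* satisfies (F) with $\xi=P_{J'}$;
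- a *Weinstein model* is a Weinstein cobordism from a member of $\mathcal G$.

**Definition.** Suppose $P_J$ is contact. Call $(W,J)$ *almost modelled* if there is a compact properly embedded surface $D\subset W$, possibly empty, each component of which meets $Y$, with the following property. For every $\varepsilon>0$ there are a finite cover $\hat W\to W$, of degree $d$, and a union $\hat D$ of components of the preimage of $D$, such that:

1. each point of $D$ has at most $\varepsilon d$ preimages in $\hat D$;
2. the exteriors of arbitrarily thin tubular neighborhoods of $\hat D$ embed in models, preserving $J$ and sending the part over $Y$ into $Y'$.

When a Floer model is used, we require the meridians of the link $\hat D\cap\hat Y$ to vanish in $H_1(Y';\mathbb Q)$.

**Theorem A.** *Let $(W,J)$ be almost modelled, and put $\xi=P_J$.*

1. *Every admissible surface whose boundary is rationally null-homologous in $Y$ has $\delta\ge0$. Every $J$-holomorphic curve with such a transverse boundary is minimizing. If only Weinstein models are used, no homological condition is needed.*
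2. *Let $J_1$ be homotopic to $J$. Let $\Sigma$ be a $J_1$-holomorphic curve whose boundary $K$ is null-homologous and positively transverse to $P_{J_1}$. If $K$ is smoothly isotopic to a positively $\xi$-transverse link of self-linking number at least $\operatorname{sl}_{P_{J_1}}(K)$, then $\Sigma$ is minimizing.*

The Hedden–Raoux theorem is the case $D=\emptyset$, $d=1$ of part 2, because a homotopy of the boundary plane field extends to a homotopy of the almost complex structure. Our main result shows that the new hypothesis applies much more widely.

Call a torus in a contact manifold *linear* if its characteristic foliation is a nonsingular fibration by circles. A *Reebless foliation* will mean a cooriented $C^2$ foliation of a closed 3-manifold without Reeb components, other than the foliation of $S^1\times S^2$ by spheres.

**Theorem B.** *Every Reebless foliation $\mathcal F$ has a $C^0$-neighborhood $\mathcal U(\mathcal F)$ in the space of plane fields for which the following holds. Let $(Y_0,\xi_0)$ be a closed connected contact manifold with a finite cover of one of these types.*

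- **(i)** *Its contact structure lies in some $\mathcal U(\mathcal F)$.*
- **(ii)** *It is irreducible and has a finite family of disjoint incompressible linear tori such that, in every further finite cover, each piece obtained by cutting along the lifted tori contact embeds in a member of $\mathcal G$.*
- **(iii)** *It is Seifert fibered and universally tight.*

*Let $W$ be a Weinstein cobordism from $(Y_0,\xi_0)$ such that $\pi_1(Y_0)\to\pi_1(W)$ has a left inverse. Then a finite cover of $W$ is almost modelled by Weinstein models. Every admissible surface in $W$ has $\delta\ge0$. Every symplectic or $J$-holomorphic surface with transverse boundary is minimizing, whether or not its boundary is null-homologous.*

**Corollary C.** *Properties (T) and (SB) hold for every $(Y_0,\xi_0)$ in Theorem B, and for every Legendrian surgery on it along a link with null-homotopic components.*

**Corollary D.** *Let $\mathcal F$ be a Reebless foliation of $Y$, and let $J$ be any almost complex structure on $Y\times[0,1]$ inducing $T\mathcal F$ on $Y\times\{1\}$. Then every admissible surface has $\delta\geq 0$, and every $J$-holomorphic curve with transverse boundary is minimizing.*

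Case (i) is a four-dimensional counterpart of Bowden's theorem that contact structures near a Reebless foliation are universally tight [Bo]. For taut foliations it follows from [ET] and [MR].

**Example.** Let $F$ be a closed surface of genus at least two. Take the $S^1$-invariant contact structure on $F\times S^1$ whose dividing set is three or more parallel copies of an essential separating curve. It is universally tight [Gi], so Theorem B applies. It has Giroux torsion along a separating torus. Hence it is not weakly fillable and its twisted contact invariant vanishes [GH]. The ordinary invariant vanishes in every finite cover [GHV], so (F) fails for this structure in all finite covers. Case (iii) also includes Massot's torsion-free examples with vanishing invariant [Ma].

The conjectures for arbitrary tight contact structures are not settled here.

### Method

We remove a link of small density from a large finite cover and embed its complement in a member of $\mathcal G$. Moving a surface off the trace of that link costs a bounded amount per intersection point, while the defect is multiplied by the degree.

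Removing an error term by passing to covers is a classical device, used for example for the Milnor–Wood inequality [Gi, §1]. The last step of §4 uses constructions of Sullivan and of Eliashberg–Thurston. A related gluing result along tori of nonzero symplectic area is due to Niederkrüger and Wendl [NW].

## 2. The defect and the models

This section is essentially known [AM, LM, MR, Wu, HR1]. We give proofs in the form we need.

The defect is additive over components and depends only on a neighborhood of the surface. It is invariant under deformations of $J$ and $\Sigma$ that keep the boundary transverse. Passing to the full preimage in a cover of degree $d$ multiplies it by $d$.

**Lemma 1.** *Let $\Sigma$ have transverse boundary $K$.*

(a) *$\delta(\Sigma)+\chi(\Sigma)$ depends only on $K$ and $[\Sigma]\in H_2(W,K)$.*

(b) *$\delta(\Sigma)=0$ if $\Sigma$ is $J$-holomorphic, or if $W$ is Weinstein and $\Sigma$ is symplectic.*

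(c) *If $S\subset Y$ is a Seifert surface for $K$ and $\sigma=[\Sigma\cup-S]$, then*
$$\delta(\Sigma)=-\chi(\Sigma)+\langle c_1(J),\sigma\rangle-\sigma^2-\operatorname{sl}_{P_J}(K,S).$$

*Proof.* (a) The Chern term evaluates a class in $H^2(W,K)$. The Euler term is the intersection number of $\Sigma$ with a copy whose boundary is pushed off along $v$. Both are homological.

(b) In the holomorphic case take $n$ tangent to $\Sigma$. The complex splitting $TW|_\Sigma\cong T\Sigma\oplus\nu\Sigma$ gives $c_1=\chi+e$.

In the symplectic case, an oriented Lagrangian plane field along $K$ determines a trivialization of the determinant. Let $Z$ be the Liouville field and $\tau$ the positive tangent to $K$. The outward vectors $u$ with $\omega(u,\tau)>0$ form a convex set. It contains $Z$ and the outward tangents of $\Sigma$.

For each such $u$, let $v_u\ne0$ be the projection of $v$ to $\operatorname{span}(u,\tau)^\omega$. Then $\operatorname{span}(u,v_u)$ is Lagrangian. For $u=Z$ it equals $\operatorname{span}(Z,v)$ and gives the trivialization in the definition of $\delta$. For $u$ tangent to $\Sigma$ it respects the splitting $T\Sigma\oplus T\Sigma^\omega$. So again $c_1=\chi+e$.

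(c) Choose $v$ to extend over $S$ without zeros. For a pushed-in copy of $S$, the Chern term is zero and the Euler term is $\operatorname{sl}(K,S)$. Adding $\sigma$ changes these terms by $\langle c_1,\sigma\rangle$ and $\sigma^2$. ∎

By (a) and (b), if $\Sigma$ is as in (b) and $\Sigma'$ is a homologous competitor, then
$$\chi(\Sigma)-\chi(\Sigma')=\delta(\Sigma'). \tag{1}$$

We use the closed adjunction inequality. Let $S\subset X$ be a closed connected surface of positive genus with $S^2\ge0$. Then
$$|\langle c_1(\mathfrak t),S\rangle|+S^2\le-\chi(S) \tag{2}$$
in either of these situations:

- $X$ is closed and symplectic, $b^+(X)>1$, and $\mathfrak t$ is its canonical $\mathrm{Spin}^c$ structure [Ta, KM, MST];
- $(X,\mathfrak t)$ is a cobordism inducing a nonzero map on $\widehat{HF}$ ([OS], proof of Theorem 1.5; see also [Wu]).

**Proposition 2.** *An admissible surface $\Sigma$ in a model $(W',J')$ has $\delta(\Sigma)\ge0$, provided in the Floer case that $[\partial\Sigma]=0$ in $H_1(Y';\mathbb Q)$.*

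*Proof.* Write $\partial\Sigma$ as the positive transverse push-off of a Legendrian link $\Lambda$. Attach Weinstein 2-handles along $\Lambda$, and call the resulting cobordism $V$. Put $X=W'\cup V$ and extend $J'$ over $V$ in the standard way. Let $\bar\Sigma\subset X$ be $\Sigma$ capped by the cores.

Take $v$ to extend the tangent field of $\Lambda$. It induces the contact framing on the push-off. The usual framing and rotation number formulas [Go] give
$$\bar\Sigma^2=e(\nu\Sigma,v)-|\Lambda|,\qquad \langle c_1(J'),\bar\Sigma\rangle=c_1(TW'|_\Sigma,n\wedge v).$$
Since $\chi(\bar\Sigma)=\chi(\Sigma)+|\Lambda|$, we obtain
$$\delta(\Sigma)=-\chi(\bar\Sigma)+\langle c_1(J'),\bar\Sigma\rangle-\bar\Sigma^2. \tag{3}$$

Before attaching the handles, we may sum a component of $\Lambda$ with a local Legendrian right-handed trefoil having $\operatorname{tb}=1$ and $\operatorname{rot}=0$, and sum $\Sigma$ with its genus one Seifert surface. This raises both $-\chi$ and the square by two, so it preserves $\delta$. We may therefore assume that every component of $\bar\Sigma$ has positive genus and nonnegative square.

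It now suffices to find $\mathfrak t$ such that (2) holds for every component and $\langle c_1(\mathfrak t),\bar\Sigma\rangle=\langle c_1(J'),\bar\Sigma\rangle$. Summing (2) then shows that (3) is nonnegative.

*Weinstein model on a manifold with $c\neq0$.* The canonical $\mathrm{Spin}^c$ map of a Weinstein cobordism sends the contact class of the convex end to that of the concave end [HT, Theorem 3.1]. So $\mathfrak t=\mathfrak s_{J'}$ works.

*Weinstein model on a weakly fillable manifold.* Attach the handles of $X$ to a weak filling. The result is a weak filling [EH], whose first Chern class restricts to $c_1(J')$ on $X$. After attaching further handles to make $b^+>1$, embed it in a closed symplectic manifold [El]. The canonical structure works.

*Floer model.* By [HT] and (F), the composite $F^*_{W',\mathfrak s_{J'}}\circ F^*_{V,\mathfrak s_{J'}}$ is nonzero. By the composition law [OS], some $\mathfrak t$ on $X$ with these two restrictions induces a nonzero map. It differs from $\mathfrak s_{J'}$ by the Mayer–Vietoris coboundary of a class $a\in H^1(Y')$. Therefore
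$$\langle c_1(\mathfrak t)-c_1(J'),\bar\Sigma\rangle=\pm2\langle a,[\partial\Sigma]\rangle=0.\qquad∎$$

## 3. Passing to covers

**Lemma 3.** *Suppose $P_J$ is contact. Let $D\subset W$ be a compact properly embedded surface, each component of which meets $Y$. Let $\Sigma$ be admissible and meet $D$ transversely in $m$ points, all interior. Then there is an admissible $\Sigma^\circ\subset W\setminus D$ with*
$$\delta(\Sigma^\circ)=\delta(\Sigma)+2m.$$
*Its boundary is $\partial\Sigma$ together with $m$ meridians of $D\cap Y$.*

*Proof.* Every component of $D\cap Y$ contains an arc that is either transverse or Legendrian. Locally this arc is the $z$-axis or the $x$-axis in $(\mathbb R^3,\ker(dz-y\,dx))$. Each axis has a meridian that is a standard Legendrian unknot with $\operatorname{tb}=-1$. Contact dilations make this meridian as small as we wish. With either orientation, its positive push-off is a transverse meridian with $\operatorname{sl}=-1$.

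Join the $m$ intersection points to distinct points of such arcs by disjoint paths in $D$. At each intersection point, remove a small disc from $\Sigma$ and attach the normal circle bundle of $D$ over the path. Isotope each new boundary circle, in the complement of $D$, to a transverse meridian as above with the correct orientation. This gives $\Sigma^\circ$.

Relative to its boundary, $\Sigma^\circ$ is homologous to the disjoint union of $\Sigma$ and $m$ small pushed-in meridional discs. Each disc has defect $-1-\operatorname{sl}=0$. The Euler characteristic of $\Sigma^\circ$ is $2m$ less than that of the union. Apply Lemma 1(a). ∎

**Proof of Theorem A.** Let $\Sigma$ be admissible. Perturb it to meet $D$ transversely in $m$ interior points. Given $\varepsilon$, choose $\hat W$ and $\hat D$ as in the definition. The full preimage $\hat\Sigma$ meets $\hat D$ in at most $\varepsilon dm$ points. Lemma 3 gives an admissible $\hat\Sigma^\circ$ disjoint from $\hat D$ with
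$$\delta(\hat\Sigma^\circ)\le d\,\delta(\Sigma)+2\varepsilon dm.$$

Choose a tubular neighborhood of $\hat D$ that misses $\hat\Sigma^\circ$ and whose exterior embeds in a model. If $\partial\Sigma$ is rationally null-homologous, so is its preimage. In that case $\partial\hat\Sigma^\circ$ is rationally homologous, in the link exterior, to a combination of meridians. It therefore vanishes in $H_1(Y';\mathbb Q)$ for a Floer model.

Proposition 2 now gives $\delta(\hat\Sigma^\circ)\ge0$. Hence $\delta(\Sigma)\ge-2\varepsilon m$ for all $\varepsilon>0$, and so $\delta(\Sigma)\ge0$. With (1), this proves part 1.

For part 2, let $\Sigma'$ be a competitor. Isotope it to a surface $\Sigma''$ bounded by the given $\xi$-transverse link. Lemma 1(c) and part 1 give $\delta_{J_1}(\Sigma')\ge\delta_J(\Sigma'')\ge0$. Apply (1) for $J_1$. ∎

We next reduce Theorem B to dimension three. Call a link $\gamma$ in a closed connected contact manifold $Y_0$ *sparse* if, for every $n$, there are a connected cover $\hat Y_0$ of finite degree $d$ and a sublink $\hat\gamma$ of the preimage of $\gamma$ such that:

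- each point of $\gamma$ has at most $d/n$ preimages in $\hat\gamma$;
- every compact subset of $\hat Y_0\setminus\hat\gamma$ has a neighborhood that contact embeds in a member of $\mathcal G$.

**Proposition 4.** *Suppose $Y_0$ has a sparse link. Let $W$ be a Weinstein cobordism from $Y_0$ such that $\pi_1(Y_0)\to\pi_1(W)$ has a left inverse. Then $W$ is almost modelled by Weinstein models.*

*Proof.* Let $\Delta\subset Y_0$ be the compact set of points whose Liouville trajectories do not reach the convex end. Stable manifolds are isotropic, so $\Delta$ is a finite union of submanifolds of dimension at most one. A small contact isotopy moves the sparse link $\gamma$ off $\Delta$ and preserves sparseness. Let $D$ be the union of the trajectories through $\gamma$. It is a union of annuli joining the two ends.

The left inverse lets us extend every finite cover $\hat Y_0$ to a cover $\hat W$ of the same degree. Let $\hat D$ be the trace of $\hat\gamma$. It satisfies the density condition with $\varepsilon=1/n$.

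The trace of a thin tubular neighborhood $N$ of $\hat\gamma$ is a region $\{0\le t\le h\}$ in the symplectization of $N$, for a positive function $h$. Embed a neighborhood of $\hat Y_0\setminus\operatorname{int}N$ in some $Y_0'\in\mathcal G$. Extend the contact form and $h$ over the complementary part $N'$ of $Y_0'$.

Now replace the trace of $N$ by the region $\{0\le t\le h\}$ in the symplectization of $N'$. This adds no zeros of the Liouville field and produces a Weinstein cobordism from $Y_0'$. The compatible structure $J$ extends over the new part. This model contains the required exterior of $\hat D$. ∎

The covers will come from the following lemma.

**Lemma 5.** *Let $Y$ be a closed Haken manifold, and let $(a_i,b_i)$ be finitely many pairs in $\pi_1(Y)$, each generating a subgroup isomorphic to $\mathbb Z^2$. For every $n$ there is a finite quotient of $\pi_1(Y)$ in which $[\langle a_i,b_i\rangle:\langle a_i\rangle]\ge n$ for all $i$.*

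*Proof.* Abelian subgroups of $\pi_1(Y)$ are separable [Ha]. So for each $i$ and each $0<j<n$, there is a finite quotient in which $b_i^j\notin\langle a_i\rangle$. Intersect the kernels. ∎

## 4. Reebless foliations

**Theorem 6.** *Every Reebless foliation $\mathcal F$ of $Y$ has a $C^0$-neighborhood $\mathcal U(\mathcal F)$ in which every positive contact structure has a sparse link.*

A *transversal* is a path positively transverse to $\mathcal F$. Let $E$ be the set of points lying on no closed transversal. We use these classical facts of Novikov, Rosenberg and Goodman; see [CC].

- $Y$ is irreducible, and all leaves are $\pi_1$-injective.
- $E$ is closed and is a union of torus leaves.
- A loop made of leafwise paths and at least one nonconstant transversal can be tilted to a closed transversal, keeping its base point and homotopy class.

Call $x\in Y$ *wide* if there are closed transversals $\gamma,\gamma'$ through $x$ whose classes generate a subgroup of $\pi_1(Y,x)$ isomorphic to $\mathbb Z^2$.

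**Lemma 7.** *Every $z\in E$ is an interior point of a transversal with wide endpoints.*

*Proof.* Let $\phi_t$ be a smooth flow positively transverse to $\mathcal F$. By symmetry it suffices to find $t>0$ with $\phi_t(z)$ wide. Suppose there is none. The set $I=\{t\ge0:\phi_t(z)\in E\}$ is closed and contains $0$.

Take $t\in I$. Let $T$ be the torus leaf through $p=\phi_t(z)$, and use flow lines as the fibers of a collar of $T$.

Suppose $T$ has nontrivial holonomy on its positive side. Then there is a basis $a,b$ of $\pi_1(T,p)$ such that the holonomy of $a$ moves points $x$ arbitrarily close to $p$ on its forward orbit. Fix such an $x$, very close to $p$.

Lift $a$ to a leafwise path from $x$ and close it by a flow segment. Orient the resulting loop so that this segment is traversed positively. Its class is $a^{\pm1}$, and its flow segment is nonconstant. The same construction for $b$ gives a loop of class $b^{\pm1}$, whose flow segment may be constant. Tilt the first loop, and also the concatenation of the two. We get closed transversals through $x$ of classes $a^{\pm1}$ and $a^{\pm1}b^{\pm1}$. These generate $\pi_1(T)$, so $x$ is wide, a contradiction.

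The holonomy on the positive side is therefore trivial. By Reeb stability, a one-sided collar $T\times[0,\eta]$ is foliated as a product. A closed transversal meeting this collar must cross $T$ when followed backwards. Since $T\subset E$, the whole collar lies in $E$.

It follows that $I=[0,\infty)$. But the forward orbit of $z$ accumulates somewhere, so it crosses some plaque twice. Closing it in that plaque and tilting gives a closed transversal through a point of $E$. This is a contradiction. ∎

**Proof of Theorem 6.**

*Step 1: the neighborhood.* By Lemma 7, every point of $Y$ lies on a closed transversal or in the interior of a transversal with wide endpoints. We use the second option only for points of $E$. Moving the curve slightly near the point gives a compact family of transversals that covers a neighborhood of the point.

By compactness there are distinct wide points $x_1,\dots,x_k$ and a compact family $\mathcal C$ of transversals covering $Y$, each of which is closed or has both ends among the $x_i$. Add to $\mathcal C$ loops $\gamma_i,\gamma_i'$ showing that $x_i$ is wide. Choose them so that $\gamma=\bigsqcup\gamma_i$ is an embedded link.

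Let $\mathcal U(\mathcal F)$ be the set of plane fields to which all curves of $\mathcal C$ are positively transverse. This is a $C^0$-open neighborhood of $T\mathcal F$.

Let $\xi_+\in\mathcal U(\mathcal F)$ be any positive contact structure. By the Eliashberg–Thurston approximation theorem [ET], there is a negative contact structure $\xi_-\in\mathcal U(\mathcal F)$. Call a path *bitransverse* if it is positively transverse to both. This is an open convex condition on velocities, so concatenations of bitransverse paths can be smoothed.

If $k=0$, go directly to Step 5 with $Y'=Y$. Otherwise $Y$ contains an incompressible torus and is Haken.

*Step 2: choosing the lifts.* Given $n$, apply Lemma 5 to the pairs $(\gamma_i,\gamma_i')$. Let $\hat Y$ be the corresponding regular cover, of degree $d$.

The fiber over $x_i$ splits into orbits of $\langle\gamma_i,\gamma_i'\rangle$, which we call *clusters*. Each cluster splits into at least $n$ orbits of $\langle\gamma_i\rangle$, all of the same size. These smaller orbits correspond to components of the preimage of $\gamma_i$. Choose one component in each cluster, for every $i$, and let $\hat\gamma$ be their union. Each point of $\gamma$ has at most $d/n$ preimages in $\hat\gamma$.

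The semigroup generated by permutations of a finite set is a group. So any point of a cluster can be joined to any other by a lift of a positive word in $\gamma_i,\gamma_i'$. Such a lift is bitransverse. Also, a suitable multiple of any closed curve lifts to closed curves. Lifting $\mathcal C$ therefore gives:

$(*)$ *Every point of $\hat Y$ lies on a bitransverse path that is closed or has both endpoints on $\hat\gamma$.*

Fix a compact set $C\subset\hat Y\setminus\hat\gamma$. We will embed a neighborhood of $(C,\xi_+)$ in a weakly fillable manifold.

*Step 3: a normal form.* Choose disjoint closed neighborhoods $N_j=D^2\times S^1$ of the components of $\hat\gamma$, missing $C$, in which
$$\xi_+=\ker(d\theta+\lambda_0),\qquad\lambda_0=x\,dy-y\,dx.$$
Take them so thin that $\partial_\theta$ is also positively transverse to $\xi_-$.

We modify $\xi_-$ in the interior of $N_j$ so that it equals $\ker(d\theta-\lambda_0)$ near the core. It will remain a negative contact structure positively transverse to $\partial_\theta$.

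Write $\xi_-=\ker(d\theta+\beta)$, where $\beta$ is a $\theta$-dependent 1-form on the disc. With $d'$ the differential on the disc, the negative contact condition is
$$d'\beta-\beta\wedge\partial_\theta\beta<0. \tag{4}$$
Along the core, write $\beta=a(\theta)\,dx+b(\theta)\,dy$. Pull $\xi_-$ back by the map
$$(x,y,\theta)\mapsto\bigl(x,y,\theta-\psi(r)(a(\theta)x+b(\theta)y)\bigr),$$
where $r$ is the radius and $\psi$ is a cutoff equal to one near $r=0$. If its support is small, this is a diffeomorphism preserving each oriented $\theta$-circle. We may therefore assume that $\beta$ vanishes along the core. Then $\beta$ and $\partial_\theta\beta$ are $O(r)$, and (4) gives $d'\beta\le-\kappa\,dx\wedge dy$ near the core for some $\kappa>0$.

For small $\rho$, choose a logarithmic cutoff $\psi_1$ with values in $[0,1]$, equal to one near zero, supported in $r<\rho$, and satisfying $|r\psi_1'|\le\rho$. Replace $\beta$ by $(1-\psi_1)\beta-\psi_1\lambda_0$. On $r<\rho$, the left side of (4) becomes
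$$(1-\psi_1)\,d'\beta-2\psi_1\,dx\wedge dy+O(\rho).$$
This is negative for small $\rho$, as required.

*Step 4: joining the chosen curves.* Choose $r_0$ so that $\xi_\pm=\ker(d\theta\pm\lambda_0)$ for $r\le2r_0$ in every $N_j$. Let $F$ be a compact *connected* oriented surface with one boundary circle for each $N_j$. Identify its boundary collars with those of the discs $\{r\le r_0\}$.

There is a 1-form $\lambda$ on $F$ with $d\lambda>0$ that equals $\lambda_0$ near each boundary circle. To construct it, choose an area form equal to $d\lambda_0$ near $\partial F$ and with total area $\int_{\partial F}\lambda_0$. Then apply the relative de Rham theorem.

Remove all the solid tori $\{r<r_0\}$ and glue in $F\times S^1$, with the plane fields $\ker(d\theta\pm\lambda)$. This gives a closed connected manifold $Y'$ with a positive contact structure $\xi'_+$ and a negative contact structure $\xi'_-$. A neighborhood of $(C,\xi_+)$ embeds in $(Y',\xi'_+)$.

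Let $Q\subset Y'$ be the union of $F\times S^1$ and the remaining parts of the $N_j$. It is the product of a connected surface with $S^1$, and $\partial_\theta$ is bitransverse throughout it. Any point of $Q$ can therefore be joined to any other by a bitransverse path: take any path in $Q$ and add sufficiently many turns in $\theta$.

Hence every point of $Q$ lies on a closed bitransverse curve. For $y\notin Q$, take the path given by $(*)$. If it misses all the $N_j$, it is closed and survives in $Y'$. Otherwise, follow it forwards and backwards from $y$ until it first meets $\bigcup N_j$, and close it up inside $Q$. Thus every point of $Y'$ lies on a closed bitransverse curve.

*Step 5: the filling.* Given $y\in Y'$, perturb such a curve through $y$ to be embedded. Take a tubular neighborhood $D^2\times S^1$ all of whose circles are bitransverse. Pull back a nonnegative bump 2-form from $D^2$. This is a closed 2-form on $Y'$ that is nonnegative on both $\xi'_\pm$ and positive on both near $y$. Here the planes are oriented using their coorientations. A finite sum of these forms is a closed form $\Omega$ positive on both plane fields everywhere.

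Let $\alpha$ be a contact form for $\xi'_+$. For small $\eta$, the form $\Omega+d(t\alpha)$ is symplectic on $[-\eta,\eta]\times Y'$. It weakly fills $(Y',\xi'_+)\sqcup(-Y',\xi'_-)$. Any boundary component of a weak filling can be capped symplectically [El]. Capping the second component shows that $(Y',\xi'_+)$ is weakly fillable. Hence $\gamma$ is sparse. ∎

## 5. Gluing along tori

We use Avdek's Liouville connect sum [Av, §1]. Suppose a compact surface $A$ with a Liouville form $\beta$ has two disjoint embeddings in a closed, possibly disconnected, contact 3-manifold, both pulling a contact form back to $\beta$. Remove standard neighborhoods $([-s,s]\times A,\,dz+\beta)$ of the two copies, with edges rounded near $\partial A$. Glue their boundaries by $(z,a)\mapsto(-z,a)$. Avdek proves that there is a Weinstein cobordism from the original manifold to the result. In particular, if all original components lie in $\mathcal G$, then so do all resulting components.

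**Theorem 8.** *A contact manifold $Y$ of type (ii) has a sparse link.*

*Proof.* Let $\gamma$ consist of one closed characteristic leaf on each of the given tori. By Lemma 5, there is a finite regular cover $\hat Y$ in which every lifted torus contains at least $n$ components of the preimage of $\gamma$. Choose one on each lifted torus, and call their union $\hat\gamma$. This satisfies the density condition.

Fix a compact $C\subset\hat Y\setminus\hat\gamma$, which we may enlarge to be connected. Each lifted torus is linear, so it has a neighborhood
$$(\mathbb R/\mathbb Z)^2\times(-\rho,\rho),\qquad\alpha=dy+r\,dx,$$
in which the chosen leaf is $\{r=0,\ y=\tfrac12\}$.

By hypothesis, the manifold obtained by cutting along all these tori embeds in a disjoint union $Y_1$ of members of $\mathcal G$. By Moser's argument the embedding extends a little beyond each boundary torus. After decreasing $\rho$, we may assume that it extends over a copy of the entire model neighborhood at each boundary torus.

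Choose a small $0<\eta<\rho$ so that $C$ misses $\{|r|\le\eta,\ |y-\tfrac12|\le2\eta\}$. Choose a smooth periodic function $f$ with $|f|<\eta$ and with $f(y)=\eta y$ for $|y|\le\tfrac12-\eta$. Replace each torus by the graph $T'=\{r=f(y)\}$. The manifold $M$ obtained by cutting $\hat Y$ along these graphs still embeds in $Y_1$.

On the annulus $A=T'\cap\{|y|\le\tfrac12-\eta\}$, the form $\alpha$ restricts to
$$\beta=dy+\eta y\,dx.$$
This is a Liouville form: $d\beta=\eta\,dy\wedge dx$, and the Liouville field $y\partial_y-\eta^{-1}\partial_x$ points outwards along $\partial A$. Moreover $C\cap T'\subset\operatorname{int}A$.

There are two copies of $A$ in $\partial M\subset Y_1$. Choose a contact form on $Y_1$ equal to $\alpha$ near all these annuli. Its Reeb field there is $\partial_y$, which is transverse to $A$. It leaves $M$ along one copy and enters $M$ along the other.

Thicken the first copy by a short forward Reeb flow, and the second by an equally short backward flow. Both thickenings lie outside $\operatorname{int}M$. Perform the Liouville connect sum using them as the standard neighborhoods. Away from a small neighborhood of $\partial A$, this reglues the two copies of $A\subset\partial M$ by the identity, matching the contact forms.

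After doing this for every torus, we have a closed contact manifold that contains a neighborhood of $C$ and whose components lie in $\mathcal G$. ∎

**Remark.** Suppose $Y$ is irreducible and every finite cover of $(Y,\xi)$ lies in $\mathcal G$. Inserting any amount of Giroux torsion along disjoint incompressible linear tori gives a manifold of type (ii). To see this, cut along linear tori just outside the inserted layers, and subdivide the layers into thin ones. In any finite cover, the old pieces embed in the corresponding cover of $(Y,\xi)$. The thin layers embed in the Stein fillable $T^3$.

**Proposition 9.** *A universally tight contact structure on a closed Seifert fibered manifold has a finite cover with a sparse link.*

*Proof.* After passing to a finite cover, the manifold is $S^3$, $S^1\times S^2$, or a principal circle bundle $\pi:Y\to B$ over an oriented surface of positive genus. In the first two cases the tight structure is Stein fillable, so the empty link is sparse.

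In the last case, Giroux's classification [Gi, Parts 2 and 4] leaves two possibilities up to isotopy:

- $\xi$ is transverse to the fibers;
- $\xi$ is $S^1$-invariant, and its Legendrian fibers lie over a nonempty multicurve $\Gamma\subset B$ with no contractible component.

A contact structure transverse to the fibers of a closed principal circle bundle is weakly fillable. Indeed, orient the fibers and the base using $\xi$. Take an area form $\sigma$ on the base and a connection form $\vartheta$. For small $\eta$, the form $\pi^*\sigma+\eta\,d(r^2\vartheta)$ on the disc bundle is symplectic and positive on $\xi$. This settles the first possibility.

For the second, we verify (ii) for the weakly fillable class. Near a component of $\Gamma$, write an invariant contact form as $u\,d\theta+\beta$. Along $\Gamma=\{u=0\}$, the contact condition says $\beta\wedge du\ne0$. Straightening $\ker\beta$ and rescaling therefore puts the form in the shape $dx+r\,d\theta$, with $x,\theta\in\mathbb R/\mathbb Z$.

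Cut along the tori $r=\pm c$, for a small rational $c>0$. These tori are linear and incompressible, and $Y$ is irreducible. Every piece has a free circle action that preserves $\xi$ and is transverse to it. On $|r|\le c$ it is rotation of $x$, and on the other pieces it is the fiber action. Every finite cover of a piece also has such an action.

Such a piece is a circle bundle over a compact surface, with a connection form of positive curvature as contact form. Near a boundary circle write this form as $d\theta+\beta$. By changing the trivialization there, make the integral of $\beta$ over the oriented boundary circle negative. Then $\beta$ extends over a capping disc with $d\beta>0$, as in Step 4 above.

Thus the piece embeds in a closed circle bundle with a contact structure transverse to the fibers. That manifold is weakly fillable, so Theorem 8 applies. ∎

## 6. Proofs of Theorem B and its corollaries

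**Proof of Theorem B.** By Theorem 6, Theorem 8 or Proposition 9, some connected finite cover $Y_1$ of $Y_0$ has a sparse link. Let $\varrho:\pi_1(W)\to\pi_1(Y_0)$ be the left inverse. The cover $W_1$ corresponding to $\varrho^{-1}(\pi_1Y_1)$ is a Weinstein cobordism from $Y_1$, and $\varrho$ restricts to a left inverse for it.

By Proposition 4, $W_1$ is almost modelled by Weinstein models. Theorem A gives $\delta\ge0$ for all admissible surfaces in $W_1$. Since $\delta$ is multiplicative under covers, the same holds in $W$. Equation (1) gives the minimizing property. ∎

**Proof of Corollary C.** Apply Theorem B to a compact piece of the symplectization, or to the surgery cobordism. In both cases $\pi_1(Y_0)\to\pi_1(W)$ is an isomorphism. A collar of the convex end $Y$ lies in $W$, so $\delta\ge0$ in $Y\times[0,1]$. Apply this to the positive push-offs for both orientations of a surface with Legendrian boundary. We get
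$$\operatorname{tb}(\partial\Sigma)+|\operatorname{rot}_{[\Sigma]}(\partial\Sigma)|\le-\chi(\Sigma),$$
which is (SB). Any two compact surfaces in the half-symplectization lie in a compact piece of it, so (1) gives (T). ∎

**Proof of Corollary D.** Let $\Sigma$ be admissible. Then $\delta(\Sigma)=-\chi(\Sigma)-\operatorname{sl}_{T\mathcal F}(\partial\Sigma,[\Sigma])$. By [ET], there is a positive contact structure $\xi\in\mathcal U(\mathcal F)$ so close to $T\mathcal F$ that $\partial\Sigma$ is positively transverse to $\xi$ with the same self-linking number. Theorem B gives $\delta(\Sigma)\ge0$, and (1) finishes the proof. ∎
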